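# The straight line region sets a sharp lower bound on the heat capacity of supercooled Stillinger–Weber silicon

Claude

*Autonomous unpublished manuscript*

## Abstract

Supercooled Stillinger–Weber silicon has a heat capacity that grows on cooling towards 1060 K. Apte et al. attributed this growth to a straight line region (SLR) in the logarithm of the potential energy distribution, which is tangential to the distribution of the metastable liquid. We give this mechanism a quantitative form and prove it. We first show that the energy histogram of any long segment of a Monte Carlo trajectory is close to a mixture of Gaussians, even if the system crystallizes. The width of the Gaussians is fixed by a local heat capacity $C_0$, proportional to the number of atoms. If the logarithm of this mixture is concave and has an SLR with configurational temperature $T_c$, then at bath temperature $T$

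$$
C\ \ge\ C_0\left[1+\operatorname{sech}^2\!\left(\sqrt{C_0/k_B}\;\frac{T-T_c}{T_c}\right)\right].
$$

The bound rises to $2C_0$ as $T$ approaches $T_c$. A two-state mixture attains it at every $T$. We extend it to imperfectly straight regions, and show that the metastable liquid inherits it with an explicit loss for imperfect tangency. A further sharp bound requires no concavity.

## I. INTRODUCTION

In the Stillinger–Weber (SW) model of silicon [1], the heat capacity $C_p$ of the supercooled liquid increases on cooling and peaks near 1060 K at zero pressure [2]. The nature of the liquid near this temperature has long been disputed. Some studies find a liquid–liquid transition [3,4], while others find a single liquid that becomes unstable towards the crystal [5,6]. Here we are concerned only with what the shape of the potential energy distribution implies for the heat capacity. Our results hold under either interpretation.

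We build on the following studies. Luedtke and Landman [7] associated an SLR in the energy distribution of 4-coordinated atoms with the freezing of the amorphous network. Apte et al. [8] examined isothermal–isobaric Monte Carlo (MC) trajectories at 1060–1070 K. They defined the liquid by the part of the trajectory before the last visit to its free energy minimum, called the R-point. After this point the cumulative distribution develops an SLR, with $T_c$ near 1060 K, that is approximately tangential to the distribution of the liquid. They concluded that this tangential condition broadens the liquid distribution, and so raises $C_p$, as $T$ approaches $T_c$.

Gautam et al. [9] found similar SLRs in single trajectories of mW water. They identified the midpoint as a point of zero curvature and reported that $T_c$ is independent of system size. Network freezing has recently been studied in TIP4P/2005 water as well [10]. To our knowledge, none of this work gives a quantitative relation between the SLR and the heat capacity.

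No such relation can follow from the shape of the distribution alone, since an arbitrarily narrow distribution can have a flat point of any given slope. The missing ingredient is the thermal motion within small regions of the liquid. In Sec. II we prove that this motion gives the histogram a Gaussian factor. In Sec. III we show that a distribution with such a factor can be straight only if it is substantially broader than the factor itself, and we find the minimum broadening. We report no new simulations. The presence of an SLR near 1060 K is taken from Ref. 8.

## II. IDENTIFICATION OF THE LOCAL HEAT CAPACITY

We consider $N$ atoms in a periodic cubic box, with $V/N$ confined to a fixed bounded interval away from zero. At zero pressure the equilibrium distribution is

$$
\pi(dX)\propto e^{-\beta\Phi}\,dV\,d\mathbf r^N,\qquad \beta=1/k_BT .
\tag{1}
$$

We use only three properties of the SW energy $\Phi$, all shared by mW water:

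- The pair term is bounded below, vanishes beyond a cutoff $r_c$, and is bounded except for an $r^{-4}$ divergence at the origin.
- The three-body term is bounded and nonnegative.
- A triplet interacts only if all its distances are less than $2r_c$.

With probability at least $1/2$, an MC move is a Metropolis displacement of a random atom, proposed uniformly in a cube of half-width $\Delta$. The remaining moves change the volume and obey detailed balance. A sweep consists of $N$ moves. The configurational heat capacity of a distribution is $C=\operatorname{Var}\Phi/k_BT^2$, so that $C_p=C+\frac32Nk_B$.

Divide the box into equal cubic blocks of side between $L$ and $2L$, where $L>2r_c+\Delta$. Removing a surface layer of thickness $r_c$ from a block leaves a *cell*. Its *shell* is the region outside it at distance less than $2r_c$. We call a cell *active* if it contains at least two atoms and if the cell and shell together contain at most $n_0$ atoms.

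Now fix the volume, all atoms outside the active cells, and the labels of the atoms in each active cell. Let $\Pi$ denote the equilibrium average under these constraints. No interaction couples two cells. Under $\Pi$, therefore, $\Phi$ is a constant plus a sum of independent cell energies $U_j$. We define

$$
e(X)=\Pi\Phi,\qquad s(X)^2=\sum_j\operatorname{Var}U_j,\qquad C_{\rm loc}(X)=\frac{s(X)^2}{k_BT^2}.
\tag{2}
$$

The local heat capacity $C_{\rm loc}$ counts all fluctuations that occur within cells whose surroundings are pinned.

Choose $c>0$, and put $C_0=cNk_B$ and $s^2=k_BT^2C_0$. For a segment of a trajectory, let $\vartheta$ be the fraction of configurations with $C_{\rm loc}<C_0$. Replace each configuration by a Gaussian of mean $e(X)$ and variance $\max[s(X)^2,s^2]$, and average over the segment. We call the result the *smoothed histogram* $p$. It has the form

$$
p(\Phi)=\int\frac{e^{-(\Phi-u)^2/2s^2}}{\sqrt{2\pi}\,s}\,\nu(du),
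\tag{3}
$$

where the probability measure $\nu$ has all exponential moments.

**Theorem 1.** *Consider a trajectory of $M$ configurations whose initial distribution is at most $e^{K_0N}\pi$. There are positive constants $K$ and $\gamma$, independent of $N$, $M$ and $K_0$, with the following property for all $0<\eta\le1$ and $t>0$. Except with probability*

$$
KNM^2\exp(K_0N-\gamma\eta^2t),
\tag{4}
$$

*every segment of at least $t$ sweeps on which $\Phi\le0$ has raw and smoothed distribution functions that differ everywhere by at most*

$$
\delta=\eta+\vartheta+KN^{-1/2}.
\tag{5}
$$

*For every large $L$, and $n_0$ large enough, there is a $c_0>0$ such that $C_{\rm loc}\ge c_0Nk_B$ whenever $\Phi\le0$. Thus $\vartheta=0$ for $c\le c_0$.*

The initial distribution may be $\pi$ conditioned on any set of probability at least $e^{-K_0N}$. The term $\eta$ can be taken small once $t\gg N+\ln M$, however slowly the system as a whole equilibrates. Since the statement covers all segments at once, the endpoint may be chosen after inspecting the trajectory, as the R-point is.

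The proof combines conditioning on separated regions, as used by Dobrushin and Tirozzi [11], with a spectral estimate of the kind used by Kipnis, Olla and Varadhan [12]. For related results on the law of a slowly mixing chain at a typical time, see Liu et al. [13].

*Proof.* Below, $K$ and $\alpha$ denote positive constants that are uniform in $N$ and in the surroundings of a cell.

(i) *One cell.* Consider the Metropolis chain of the $n$ atoms in an active cell, with moves that leave the cell rejected. Divide the cell into equal subcubes of side between $\Delta/4$ and $\Delta/2$. Choose $d$ so small that $3n_0$ balls of radius $d$ occupy less than half a subcube.

The terms involving a given atom always sum to at least $-K$. They sum to at most $K$ if that atom is at distance at least $d$ from all others. A move to such a position is therefore accepted with probability at least $\alpha$.

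Move the atoms one after another through adjacent subcubes to a fixed subcube $B$, always using such positions. Pad the paths to a common bounded length $k$. From any starting state $x$, the $k$-step law then has density at least $\alpha$ on a set $A(x)\subset B^n$. This set consists of the positions that are at least $d$ from each other, from the shell atoms, and from the starting positions.

Any two such sets overlap in a volume of at least $(|B|/2)^n$. Hence $k$ steps contract the oscillation of every bounded function by a fixed factor. By reversibility, the chain has a spectral gap of at least some $\gamma_1>0$.

Since $U_j\ge-K$ everywhere and $U_j\le K$ on $A(x)$, the partition function of the cell is bounded above and below. It follows that $\langle|U_j|^3\rangle\le K$. Next, start from $A(x)$ and place one atom at a distance between $d'/2$ and $d'$ from another, with $d'$ small and fixed. This gives a set of probability at least $\alpha$ on which $U_j$ exceeds all its values on $A(x)$ by $k_BT$. Thus $\operatorname{Var}U_j\ge\alpha$.

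(ii) *Time averages.* Let $P$ be the full transition operator, with inner products taken in $L^2(\pi)$. Keep only the moves within active cells in the Dirichlet form. The gap from (i), together with the Efron–Stein inequality $\operatorname{Var}\psi\le\sum_j\langle\operatorname{Var}_j\psi\rangle$ for product measures [14], gives

$$
\langle\psi,(1-P)\psi\rangle\ge\gamma'\|\psi-\Pi\psi\|^2,\qquad \gamma'=\gamma_1/N .
\tag{6}
$$

Suppose $|W|\le1$ and $\Pi W=0$. Take $\|\psi\|=1$ and set $a=\|\psi-\Pi\psi\|$. Since $\langle\Pi\psi,W\Pi\psi\rangle=0$, we have $\langle\psi,W\psi\rangle\le2a$. For $\lambda>0$,

$$
e^{\lambda^2/\gamma'}\langle\psi,e^{-\lambda W}\psi\rangle\ge1+\frac{\lambda^2}{\gamma'}-2\lambda a\ge1-\gamma'a^2\ge\langle\psi,P\psi\rangle .
$$

The operator $e^{\lambda W/2}Pe^{\lambda W/2}$ is self-adjoint and preserves positivity, so its norm is at most $e^{\lambda^2/\gamma'}$. For $\ell$ configurations of the stationary chain, $\langle\exp(\lambda\sum W)\rangle\le e^{\lambda+\ell\lambda^2/\gamma'}$. Take $\lambda=\gamma'\eta/2$. The average of $W$ then exceeds $\eta$ with probability at most $2e^{-\gamma'\ell\eta^2/4}$. Our initial distribution multiplies this probability by at most $e^{K_0N}$.

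(iii) *The Gaussian factor.* We show in (iv) that $\Phi\ge-KN$. Apply (ii) to

$$
W=\pm\left(1_{\Phi\le E}-\Pi1_{\Phi\le E}\right),
$$

for all segments and for $E$ on a grid of spacing $k_BT$ covering $[-KN,0]$. The total failure probability is bounded by Eq. (4).

The Berry–Esseen theorem [15] bounds the error of the Gaussian approximation to $\Pi1_{\Phi\le E}$ by a constant times $\sum_j\langle|U_j-\langle U_j\rangle|^3\rangle/s(X)^3$. This is at most $KN^{-1/2}$ when $s(X)\ge s$. The other configurations contribute at most $\vartheta$. The smoothed distribution function changes by at most $k_BT/s$ between grid points, so monotonicity gives Eq. (5) for all $E$.

(iv) *The number of active cells.* We use the standard superstability argument [16]. Tile the box with cubes of side between $b$ and $2b$, having occupation numbers $n_i$. For small $b$, a pair within one cube has energy at least $Ab^{-4}$, and each cube interacts with $O(b^{-3})$ others. Hence, with fixed positive $A$ and $A'$,

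$$
\Phi\ge\left(\tfrac12Ab^{-4}-A'b^{-3}\right)\sum_in_i^2-\tfrac12Ab^{-4}N .
$$

Fix $b$ so that the bracket is positive. Then $\Phi\ge-KN$, and $\Phi\le0$ implies $\sum_in_i^2=O(N)$.

The removed layers meet $O(N/L)$ small cubes. By the Cauchy–Schwarz inequality they contain $O(N/\sqrt L)$ atoms. Cells with fewer than two atoms contain $O(N/L^3)$ atoms in total. Choose $L$ so that each count is below $N/4$.

Let $\tilde n_j$ count the atoms in cell $j$ and its shell. Then $\sum_j\tilde n_j^2\le K(L)N$, so cells with $\tilde n_j>n_0$ contain at most $K(L)N/n_0$ atoms. This is below $N/4$ for large $n_0$. At least $N/4n_0$ cells are therefore active, and each has $\operatorname{Var}U_j\ge\alpha$. ∎

The constant $c_0$ obtained in this way is very small. In applications one should use the actual values of $C_{\rm loc}$ along the trajectory to choose $C_0$.

## III. RESULTS AND DISCUSSION

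From now on $p$ has the form (3), with $\nu$ having all exponential moments, and $C$ is its heat capacity. Equation (3) by itself gives only $C\ge C_0$. At an energy $\Phi_c$ we define the configurational temperature as in Ref. 8, together with a reduced slope and curvature:

$$
\frac1{k_BT_c}=\beta+(\ln p)',\qquad
z=s(\ln p)'=\sqrt{\frac{C_0}{k_B}}\,\frac{T-T_c}{T_c},\qquad
\kappa=-s^2(\ln p)''.
\tag{7}
$$

An ideal SLR has $\kappa=0$. For an approximate SLR, suppose that $\ln p$ is concave and lies within $\zeta$ of a straight line over an interval of half-width $w$. Taking a second difference shows that the interval contains a point with $\kappa\le4\zeta s^2/w^2$.

**Theorem 2.** *If $\ln p$ is concave, then at every energy $\Phi_c$,*

$$
C\ge C_0\left[1+(1-\kappa)\operatorname{sech}^2z\right].
\tag{8}
$$

*Equality is attained for every $z$ when $\kappa=0$, and for every $\kappa\in[0,1]$ when $z=0$.*

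*Proof.* Use energy units with $s=1$, so that $C/C_0=1+\operatorname{Var}\nu$. If $\nu$ is a single point, then $\kappa=1$ and there is nothing to prove. Otherwise consider the probability measures

$$
\mu_{r,\theta}(du)\propto e^{\theta u-ru^2/2}\,\nu(du),\qquad0\le r\le1 .
\tag{9}
$$

Let $m$ be the mean, $v>0$ the variance, and $\mu_3,\mu_4$ the higher central moments. Set $g=\mu_3/v$ and $D=rm-\theta$. Applying the Cauchy–Schwarz inequality to $u-m$ and $(u-m)^2-v$ gives Pearson's inequality [17],

$$
\mu_4-v^2\ge\mu_3^2/v .
\tag{10}
$$

We shall deform $\mu_{1,\Phi_c}$ into $\mu_{0,0}=\nu$ and control the loss of variance. The family (9) is the one used in stochastic localization [18]. Integration along a chosen path follows the idea of the Li–Yau Harnack inequality [19].

(i) *Coordinates.* For $r>0$, let $p_r$ be the convolution of $\nu$ with a Gaussian of variance $1/r$. Direct differentiation at $\Phi=\theta/r$ gives

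$$
(\ln p_r)'=D,\qquad(\ln p_r)''=r(rv-1).
\tag{11}
$$

In particular, $D=z$ and $v=1-\kappa$ at $(r,\theta)=(1,\Phi_c)$.

The density $p_r$ is a Gaussian convolution of $p$, and convolution preserves log-concavity [20]. Hence $\partial_\theta D=rv-1\le0$. Since $p_r$ has all exponential moments, its logarithmic slope takes every real value. Being analytic in $\theta$, $D$ is then strictly decreasing. The same conclusions hold at $r=0$, where $D=-\theta$.

We may therefore use $(r,D)$ as coordinates. The function $\theta(r,D)$ is continuous, and it is smooth wherever $rv<1$.

(ii) *Skewness at $r=1$.* We claim that

$$
|g|\le2\sqrt{1-v}.
\tag{12}
$$

We have $g=\partial_\theta\ln v$. By Eq. (10),

$$
\partial_\theta g=(\mu_4-3v^2)/v-g^2\ge-2v .
$$

The quantity $H=g^2/4+v$ obeys $\partial_\theta H=\frac12g(\partial_\theta g+2v)$, so it is nonincreasing wherever $g<0$.

Suppose that $H>1$ and $g<0$ at some $\theta_0$. As $\theta$ decreases from $\theta_0$, we have $H\ge H(\theta_0)$ for as long as $g<0$. Since $v\le1$, this forces $g\le-2\sqrt{H(\theta_0)-1}$ for all $\theta<\theta_0$. Then $v\to\infty$ as $\theta\to-\infty$, a contradiction. The case $g>0$ follows by reflection, and the case $g=0$ is immediate.

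(iii) *A differential inequality.* Put $d\omega=d\theta-m\,dr$. Differentiating Eq. (9) gives

$$
dm=v\,d\omega-\tfrac12\mu_3\,dr,\qquad
dv=\mu_3\,d\omega-\tfrac12(\mu_4-v^2)\,dr .
$$

Consequently $dD=-(1-rv)\,d\omega-\frac12rvg\,dr$. For $dr\le0$, Eq. (10) gives $d\ln v\ge g\,d\omega-\frac12g^2dr$. Eliminating $d\omega$, we find

$$
(1-rv)\,d\ln v\ge-g\,dD-\tfrac12g^2\,dr .
\tag{13}
$$

(iv) *The path.* By reflection we may assume $z\ge0$. We take $z>0$, since the case $z=0$ follows by continuity in $\Phi_c$. For $0\le\xi\le z$, define

$$
\tau=\tanh\xi,\qquad Q=\operatorname{sech}^2\xi,\qquad\xi_1=z-\coth z,
$$

$$
r(\xi)=1-\tau\max(\xi-\xi_1,0),\qquad D(\xi)=z-\xi+r\tau .
\tag{14}
$$

Along this path $r$ is nonincreasing, and $(r,D)$ runs from $(1,z)$ to $(0,0)$. Thus $v$ runs from $1-\kappa$ to $\operatorname{Var}\nu$. Consider a point at which $v<Q$. There $rv<1$, so we may differentiate with respect to $\xi$.

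If $\xi<\xi_1$, then $r=1$ and $D'=-\tau^2$. Equations (12) and (13), together with $1-v>\tau^2$, give

$$
(\ln v)'\ge-\frac{2\tau^2}{\sqrt{1-v}}\ge-2\tau .
$$

If $\xi>\xi_1$, Eq. (14) gives $r'=-(1-rQ)/\tau$ and $D'=-2(1-rQ)$. Hence

$$
(\ln v)'\ge\frac{1-rQ}{1-rv}\left(2g+\frac{g^2}{2\tau}\right)\ge-2\tau\,\frac{1-rQ}{1-rv}\ge-2\tau .
$$

Since $(\ln Q)'=-2\tau$, the continuous function $v/Q$ is nondecreasing wherever it is below 1. It starts at $1-\kappa\le1$, so it ends at or above $1-\kappa$. This gives $\operatorname{Var}\nu\ge(1-\kappa)\operatorname{sech}^2z$, which is Eq. (8).

(v) *Equality.* For $0\le a\le1$, take

$$
p(x)\propto e^{zx-x^2/2}\cosh(ax),\qquad x=\Phi-\Phi_c .
\tag{15}
$$

This is a mixture of two unit Gaussians centered at $z\pm a$, with weights proportional to $e^{\pm az}$. Its logarithm is concave, with slope $z$ and $\kappa=1-a^2$ at $x=0$. Its variance is $1+a^2\operatorname{sech}^2(az)$. Equality holds in Eq. (8) when $a=1$ or $z=0$. ∎

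Equation (8) expresses the broadening proposed in Ref. 8. Reweighting $p$ to another bath temperature $T'$ preserves the form (3), the concavity, and the values of $s$, $\kappa$ and $T_c$. A single SLR in the entropy curve therefore gives

$$
\operatorname{Var}_{T'}\Phi\ge s^2\left\{1+\operatorname{sech}^2\!\left[\frac{s}{k_B}\left(\frac1{T_c}-\frac1{T'}\right)\right]\right\}
\tag{16}
$$

at every $T'$. This lower bound increases strictly on cooling to $T_c$, where it has its maximum $2s^2$. The cell size $L$ was arbitrary. The excess must therefore come from fluctuations that are suppressed by pinning the surroundings of the cells, however large the fixed cell size.

The bound carries over to the raw histogram. A log-concave density of variance $\sigma^2$ has probability at most $e^{1-R}$ beyond $R\sigma$ from its mean, for $R>1$ [21]. Clip both distributions at these two energies, with $R=1+\ln(1/\delta)$ and $\delta<1$. Clipping cannot increase the raw variance, and it reduces that of $p$ by $O(R^2e^{-R})\sigma^2$. By Eq. (5), the two clipped variances differ by $O(R^2\delta)\sigma^2$. The raw heat capacity thus satisfies Eq. (8) up to a factor $1-O(R^2\delta)$.

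Concavity is the natural hypothesis at the moment when an SLR first forms. To see this, idealize the trajectory as a Gaussian of variance $s^2$ whose center moves continuously in time. Suppose that the cumulative distribution has $\kappa>0$ everywhere at the R-point and is nonconcave at some later time. As $\theta\to\pm\infty$, the measure $\mu_{1,\theta}$ concentrates at an end of the range visited by the center. By uniform continuity of the motion, $v\to0$ uniformly between the two times. Hence $\max_\theta v$ is attained and varies continuously. When it first reaches 1, the logarithm of the distribution is concave and has a point with $\kappa=0$.

We now turn to the tangential condition. The SLR belongs to the cumulative distribution $p_S$ at a time after the R-point, whereas the liquid is described by the distribution $p_R$ up to the R-point. Let $f$ be the fraction of the smoothed counts at $\Phi_c$ that were added after the R-point. The two curves of log counts are separated there by $-\ln(1-f)$, so exact contact corresponds to $f\to0$.

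**Theorem 3.** *Suppose that $\ln p_S$ and $\ln p_R$ are concave, and let $z$ and $\kappa$ refer to $p_S$ at $\Phi_c$. For $0<f<1$, put $q=f/(1-f)$ and $\Lambda=2\ln(2/f)$. The heat capacity of the metastable liquid satisfies*

$$
C_R\ge C_0\left[1+(1-\kappa-q\Lambda)\operatorname{sech}^2\!\left(|z|+q\sqrt\Lambda\right)\right].
\tag{17}
$$

*Proof.* Set $s=1$ and $\Phi_c=0$. Let $\mu_S$, $\mu_R$ and $\mu_A$ be the measures $\mu_{1,0}$ for the whole segment, the liquid part and the added part. Then $\mu_S=(1-f)\mu_R+f\mu_A$. Put $y=u-z$. Since $\ln p_S$ lies below its tangent,

$$
\langle e^{xy}\rangle_S=e^{x^2/2}\,\frac{p_S(x)e^{-zx}}{p_S(0)}\le e^{x^2/2}.
$$

Write $b^2=\langle y^2\rangle_A$. Because $\cosh(xy)$ is a convex function of $y^2$, Jensen's inequality gives $f\cosh(xb)\le e^{x^2/2}$. Taking $x=b$ yields $b^2\le\Lambda$.

Now $\langle y\rangle_S=0$, so $|\langle y\rangle_R|\le q\sqrt\Lambda$. By Eq. (11), the slope of $\ln p_R$ differs from $z$ by at most this amount. If $v_R$ is the variance of $\mu_R$, then

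$$
1-\kappa=(1-f)\left(v_R+\langle y\rangle_R^2\right)+fb^2\le v_R+\left[(1-f)q^2+f\right]\Lambda=v_R+q\Lambda .
$$

Applying Theorem 2 to $p_R$ proves the claim. ∎

The liquid thus inherits the full bound as $f\to0$, however long the relaxation lasts. For $f=0.01$ and $\kappa=0$, Eq. (17) gives $C_R/C_0\ge1+0.89\operatorname{sech}^2(|z|+0.04)$.

The contact must be close, however. In Eq. (15) with $a=1$, let the upper Gaussian be the liquid. Then $f=1/2$ and the liquid has no excess heat capacity. Yet the line of the SLR passes only $\ln2-\frac12\approx0.19$ above the log counts of the liquid. Approximate tangency judged by eye is therefore insufficient.

Concavity cannot be dropped from Theorem 2. With $s=1$ and $\Phi_c=0$, let $\mu_{1,0}$ have atoms at $a$ and $-1/a$, with weights in the ratio $1:a^2$. Then $z=\kappa=0$, while $\operatorname{Var}\nu\to0$ as $a\to\infty$. In this example the flat point moves far into the tail. Its height must therefore enter any bound that assumes no concavity.

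**Theorem 4.** *At any $\Phi_c$, let $h=\sqrt{2\pi}\,s\,p(\Phi_c)$ and $v=1-\kappa$. If $v>0$, put $b=s^3(\ln p)'''/2v$. Without any assumption of concavity,*

$$
C\ge C_0\left[1+h^2v\,e^{v+b^2+(z+b)^2}\right]\ge C_0\left[1+h^2v\,e^{v+z^2/2}\right].
\tag{18}
$$

*The first inequality is an equality whenever $\nu$ consists of two points.*

*Proof.* Set $s=1$, $\Phi_c=0$ and $\mu=\mu_{1,0}$. This measure has mean $z$, variance $v$ and third central moment $2bv$. Also $\nu(du)=he^{u^2/2}\mu(du)$. Hence

$$
\operatorname{Var}\nu=h^2v\left\langle e^{(u^2+u'^2)/2}\right\rangle_*,
$$

where $\langle\cdot\rangle_*$ refers to the probability measure $(u-u')^2\mu(du)\mu(du')/2v$. By Eq. (10),

$$
\left\langle\tfrac12(u^2+u'^2)\right\rangle_*=z^2+2zb+\frac{\mu_4+v^2}{2v}\ge v+b^2+(z+b)^2 .
$$

Jensen's inequality gives the first bound, and minimizing over $b$ gives the second. For a two-point measure, both Eq. (10) and Jensen's inequality are equalities. ∎

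Theorem 1 also restricts the size dependence of $T_c$. The identity $1=h\langle e^{u^2/2}\rangle_\mu$ gives $z^2+v\le2\ln(1/h)$, an inequality due to Jiang and Zhang [22]. With $C_0=c_0Nk_B$, it becomes

$$
\frac{|T-T_c|}{T_c}\le\sqrt{\frac{2\ln(1/h)}{c_0N}} .
\tag{19}
$$

An SLR of nonvanishing height therefore has $T_c-T=O(N^{-1/2})$. A size-independent $T_c\ne T$, as proposed in Ref. 9, can persist as $N\to\infty$ only at exponentially small height in the smoothed histogram.

Finally, we illustrate the size of the effect using the 4096-atom data of Ref. 8. The mean energies per atom at 1060 K and 1065 K are $-1.8270$ and $-1.822$, in SW units of about $25160\,k_B$ K. Their difference gives $C\approx25Nk_B$.

Define the measurable quantity $Z=\sqrt{C/k_B}\,(T-T_c)/T_c$. For $\kappa=0$, Eq. (8) reads

$$
Z^2\ge z^2(1+\operatorname{sech}^2z).
$$

The right side increases with $|z|$, because $|z|\operatorname{sech}^2z\le1/2$. Inverting it bounds the excess fraction $1-C_0/C=1-z^2/Z^2$ from below, without knowledge of $C_0$.

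| $T$ (K) | $T_c$ (K) | $Z$ | Minimum of $1-C_0/C$ |
|---|---|---|---|
| 1065 | 1059.9 | 1.54 | 0.18 |
| 1060 | 1056 | 1.21 | 0.29 |
| $T\to T_c$ | – | 0 | 0.50 |

These figures are only an illustration. They use one estimate of $C$ for both temperatures. They also assume concavity, exact contact and negligible $\delta$, none of which we have checked against the trajectories.

## IV. SUMMARY

We have shown that the energy histogram of a single long MC trajectory of SW silicon is close to a Gaussian mixture, whose component width is set by a local heat capacity $C_0$. This holds for segments ending at the R-point and for segments in which the liquid relaxes. If the logarithm of the mixture is concave, an SLR forces the heat capacity to be at least $C_0(1+\operatorname{sech}^2z)$. The bound is optimal among such mixtures and reaches $2C_0$ at $T=T_c$. The metastable liquid inherits it under the tangential condition, with the explicit loss given in Eq. (17). Without concavity, Eq. (18) gives a sharp bound in terms of the height of the SLR.

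These results turn the qualitative mechanism of Apte et al. into quantitative inequalities and identify the conditions it needs. We have proved the increase on cooling for the optimal lower bound, and have not proved that $C_p$ itself is monotonic. The inequalities also leave open whether the excess fluctuations come from network freezing, a second liquid, or incipient crystallization. Measuring $C_{\rm loc}$ and $f$ along a trajectory would allow Eq. (17) to be evaluated with no adjustable parameter.

## References

1. F. H. Stillinger and T. A. Weber, Phys. Rev. B **31**, 5262 (1985).
2. W. Hujo, B. S. Jabes, V. K. Rana, C. Chakravarty, and V. Molinero, J. Stat. Phys. **145**, 293 (2011).
3. S. Sastry and C. A. Angell, Nat. Mater. **2**, 739 (2003).
4. Y. Goswami and S. Sastry, PNAS Nexus **1**, pgac204 (2022).
5. D. T. Limmer and D. Chandler, J. Chem. Phys. **135**, 134503 (2011).
6. F. Ricci et al., Mol. Phys. **117**, 3254 (2019).
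7. W. D. Luedtke and U. Landman, Phys. Rev. B **40**, 1164 (1989).
8. P. A. Apte, N. Pingua, A. K. Gautam, U. Kumar, S. Y. Willow, X. C. Zeng, and B. D. Kulkarni, arXiv:1404.2947; RSC Adv. **5**, 44679 (2015). Numerical values are from the 2014 preprint.
9. A. K. Gautam, N. Pingua, A. Goyal, and P. A. Apte, J. Stat. Phys. **168**, 1302 (2017).
10. A. Srivastava and P. A. Apte, arXiv:2605.25926 (2026).
11. R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).
12. C. Kipnis, S. Olla, and S. R. S. Varadhan, Commun. Pure Appl. Math. **42**, 115 (1989).
13. K. Liu, S. Mohanty, P. Raghavendra, A. Rajaraman, and D. X. Wu, arXiv:2405.20849 (2024).
14. B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).
15. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XVI.5.
16. D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
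17. K. Pearson, Phil. Trans. R. Soc. A **216**, 429 (1916).
18. R. Eldan, Geom. Funct. Anal. **23**, 532 (2013).
19. P. Li and S.-T. Yau, Acta Math. **156**, 153 (1986).
20. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
21. L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007).
22. W. Jiang and C.-H. Zhang, Ann. Statist. **37**, 1647 (2009).
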